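\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}
\newtheorem{dfn}{Definition}[section]
\newtheorem{lemma}[dfn]{Lemma}
\newtheorem{prop}[dfn]{Proposition}
\newtheorem{cor}[dfn]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[dfn]{Remark}
\newtheorem{ex}[dfn]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\id}{{\rm id}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}

\begin{document}
\title{Beauville manifolds of Kodaira dimension one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  A Beauville manifold is a rigid quotient of a product of curves of
  positive genus by a free action of a finite group. We prove that
  Beauville manifolds of Kodaira dimension $1$ exist in dimension $n$
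  if and only if $n \ge 4$. This answers a question recorded by
  Fallucca, Gleissner and Ruhland, and completes the list of
  dimensions and Kodaira dimensions of Beauville manifolds. For
  unmixed fourfolds we determine the possible multiplicities of the
  fibres of the Iitaka fibration and the least possible group order,
  which is $36$. If the dimension is allowed to grow, every triangle
  curve occurs as a factor, and every non-trivial element of the
  absolute Galois group of $\Q$ moves one of these manifolds.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this article is to construct Beauville manifolds of
{\em Kodaira dimension $1$} and to determine the dimensions in which
they exist.

Throughout, a compact complex manifold $X$ is called {\em rigid} if
$H^1(X,\Theta_X)=0$. Following \cite{FGR}, a {\em Beauville manifold}
is a rigid quotient
$$ X = (C_1 \times \dots \times C_n)/G, $$
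where the $C_i$ are smooth projective curves of genus at least $1$ and
$G$ is a finite group acting freely. It is {\em unmixed} if $G \subset
\Aut(C_1) \times \dots \times \Aut(C_n)$. For $n=2$ these are the
Beauville surfaces of Catanese \cite{Cat}. The Kodaira dimension
$\kappa(X)$ is the number of factors of genus at least $2$.

Beauville surfaces always have $\kappa=2$. Bauer and Catanese
\cite[Theorems 3.4 and 3.5]{BC} constructed Beauville $n$-folds with
$\kappa=0$ for $n \ge 4$, and with every $2 \le \kappa \le n$ for $n
\ge 3$. Demleitner and Gleissner \cite[Theorem 1.1]{DG} excluded
$\kappa=0$ in dimension $3$. Rigid manifolds with $\kappa=1$ were found
by Bauer and Gleissner \cite{BG}, but these are resolutions of singular
quotients. Bauer, Gleissner and Kotonski \cite[Corollary 3.11]{BGK}
proved that there is no unmixed Beauville manifold with $\kappa=1$
whose group acts faithfully on every factor. Whether there are any
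Beauville manifolds with $\kappa=1$ is stated as an open question in
\cite[Section 2]{FGR}.

We will see that the Iitaka fibration of such a manifold has base
$\PP^1$ and exactly three multiple fibres. We call their
multiplicities $(m_0,m_1,m_2)$ the {\em type} of the manifold. A triple
of positive integers is {\em admissible} if it is different from
$(3,3,3)$ and the greatest common divisor of any two of its entries is
divisible by $3$ or by $4$. Our main result is as follows.

\begin{thm} \label{thm:main}
  A Beauville manifold of dimension $n$ and Kodaira dimension $1$
  exists if and only if $n \ge 4$. More precisely:
  \begin{itemize}
  \item[(i)] For each $n \ge 4$, every admissible triple is the type of
    an unmixed Beauville $n$-fold with $\kappa=1$. In particular, there
    are infinitely many isomorphism classes in each such dimension.
  \item[(ii)] The type of an unmixed Beauville fourfold with $\kappa=1$
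    is admissible, and its group has order at least $36$. This order is
    attained by $\Z/3\Z \times A_4$.
  \end{itemize}
\end{thm}

Together with the results quoted above, this gives the complete list.

\begin{cor}
  Let $n \ge 1$ and $0 \le \kappa \le n$. A Beauville $n$-fold of
  Kodaira dimension $\kappa$ exists if and only if $\kappa \ge 2$ or $n
  \ge 4$.
\end{cor}

The restrictions on the type disappear if we allow arbitrary actions in
large dimension. By a {\em triangle curve} $(C,H)$ we mean a curve $C$
of genus at least $2$ together with a group $H \subset \Aut(C)$ such
that $C/H \cong \PP^1$ and $C \to C/H$ has three branch points. Put
$\omega = e^{2\pi\sqrt{-1}/3}$ and $E = \C/\Z[\omega]$.

\begin{thm} \label{thm:all}
  For every triangle curve $(C,H)$ there is a Beauville manifold
  $$ X = (E^N \times C)/(K \times H) $$
  of Kodaira dimension $1$, where $K$ acts trivially on $C$, and $C$
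  can be recovered from $X$. Consequently:
  \begin{itemize}
  \item[(i)] Every triple with $1/m_0+1/m_1+1/m_2<1$ is the type of a
    Beauville manifold with $\kappa=1$.
  \item[(ii)] For every $\sigma \ne \id$ in $\Gal(\overline\Q/\Q)$ there
    is a Beauville manifold $X$ with $\kappa=1$, defined over
    $\overline\Q$, which is not isomorphic to $X^\sigma$.
  \end{itemize}
\end{thm}

The construction behind Theorem \ref{thm:main} uses one elliptic curve
for each of the three branch points. The local monodromy at that point
acts on this curve by a translation of full order, which makes all its
non-trivial powers fixed point free. The other two local monodromies
act by rotations. The character given by the linear part is therefore
ramified at only two points, and this is what makes the quotient
rigid. Obtaining freeness from a translation on a suitable factor is a
classical device for flat manifolds, and it is used for the examples
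with $\kappa=0$ in \cite{BC}. Our examples escape the non-existence
theorem of \cite{BGK} because the group does not act faithfully on all
the elliptic factors.

The dimensions in Theorem \ref{thm:all} are very large, and we do not
know the answer to the following question: {\em What is the least
dimension of a Beauville manifold with $\kappa=1$ of a given type, for
instance of type $(2,3,7)$?}

\section{Rigid quotients and associated fibrations}
\label{sec:general}

Let $T = V/\Lambda$ be a complex torus, $C$ a curve of genus at least
$2$, and $G$ a finite group of automorphisms of $Y = T \times C$. Every
Beauville manifold with $\kappa=1$ has the form $Y/G$, with $T$ a
product of elliptic curves. Holomorphic maps $T \to C$ are constant and
the group of linear automorphisms of $T$ is discrete. Hence every $g
\in G$ acts by
$$ g(t,c) = (\rho(g)t + \tau_g(c), \bar g c), $$
where $\rho: G \to {\rm GL}(V)$ is a representation, $\tau_g: C \to T$
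is holomorphic and $\bar g \in \Aut(C)$. We call $V$ the {\em tangent
representation}. Let $K$ be the kernel of $g \mapsto \bar g$, and let
$\bar G = G/K$. We consider three properties:
\begin{itemize}
\item[(A)] $(C,\bar G)$ is a triangle curve.
\item[(B)] $(V \otimes V)^G = 0$ and $(V \otimes H^1(C,\OO_C))^G = 0$.
\item[(C)] $G$ acts freely on $Y$.
\end{itemize}

For unmixed actions the next criterion is known, see \cite{BG,BGK}. We
include the proof since we need it for arbitrary actions.

\begin{lemma} \label{lem:rigid}
  Assume {\rm (C)}. Then $X = Y/G$ is rigid if and only if {\rm (A)}
  and {\rm (B)} hold.
\end{lemma}

\begin{proof}
  We have $H^1(X,\Theta_X) = H^1(Y,\Theta_Y)^G$. Let $p: Y \to C$ be
  the projection. The sequence
  $$ 0 \to V \otimes \OO_Y \to \Theta_Y \to p^*\Theta_C \to 0 $$
  is $G$-equivariant. It splits as a sequence of sheaves, so it stays
  exact after applying $H^1$. Since $H^0(C,\Theta_C)=0$, the K\"unneth
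  formula gives $H^1(Y,p^*\Theta_C) = H^1(C,\Theta_C)$. Pullback and
  restriction to a fibre give an equivariant exact sequence
  $$ 0 \to H^1(C,\OO_C) \to H^1(Y,\OO_Y) \to \overline V^* \to 0, $$
  and an invariant Hermitian form identifies $\overline V^*$ with
  $V$. As representations of $G$, we therefore have
  $$ H^1(Y,\Theta_Y) \cong (V \otimes V) \oplus
  (V \otimes H^1(C,\OO_C)) \oplus H^1(C,\Theta_C). $$
  If $C/\bar G$ has genus $h$ and there are $b$ branch points, the
  invariants of the last summand have dimension $3h-3+b$. The case
  $(h,b)=(1,0)$ is excluded by $g(C) \ge 2$, so this number vanishes
  exactly if $(h,b)=(0,3)$.
\end{proof}

Assume now that (A), (B) and (C) hold, and let $f: X \to C/\bar G =
\PP^1$ be the induced map. If $|G|$ divides $l$, then $(\det\rho)^l=1$
and hence $H^0(X,lK_X) = H^0(C,lK_C)^{\bar G}$. Thus $f$ is the
$l$-canonical map for sufficiently divisible $l$, that is, the Iitaka
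fibration. Since $Y \to X$ is \'etale, the multiplicity of the fibre of
$f$ over the image of $c \in C$ is the order of the stabiliser of $c$
in $\bar G$. So the type $(m_0,m_1,m_2)$ is the triple of ramification
indices of $C \to \PP^1$, and up to order it is an invariant of $X$.

The group $\bar G$ is generated by local monodromies $\bar x_0, \bar
x_1, \bar x_2$ with product $\id$, where $\bar x_i$ has order $m_i$ and
generates the stabiliser of a point $c_i \in C$. Choose lifts $x_i \in
G$ with $x_0x_1x_2 = \id$, and let
$$ I_i = K \langle x_i \rangle $$
be the stabiliser of $c_i$ in $G$. Any two of the groups $I_0,I_1,I_2$
generate $G$.

\begin{lemma} \label{lem:eigen}
  We have $V \neq 0$ and $V^G=0$, and $\rho(g)$ has the eigenvalue $1$
  for every $g \in I_0 \cup I_1 \cup I_2$.
\end{lemma}

\begin{proof}
  An element $g \in I_i$ acts on $T \times \{c_i\}$ by an affine map.
  If $\rho(g)-1$ is invertible, it induces a surjective map $T \to T$,
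  and so $g$ has a fixed point. By (C), every $g \ne \id$ in $I_i$
  therefore has the eigenvalue $1$. Such elements exist, so $V \ne 0$.
  Finally, $V^G=0$ follows from $(V \otimes V)^G=0$.
\end{proof}

\section{The groups $G_m$ and the curves $C_m$}
\label{sec:groups}

Let $m=(m_0,m_1,m_2)$ be admissible. All indices are read modulo $3$.
For each $i$, choose $r_i \in \{3,4\}$ dividing both $m_{i+1}$ and
$m_{i+2}$. Put
$$ \zeta_i = e^{2\pi\sqrt{-1}/r_i}, \qquad E_i = \C/\Z[\zeta_i], $$
and choose a point $t_i \in E_i$ of order $m_i$. We define
automorphisms $x_0,x_1,x_2$ of $E_0 \times E_1 \times E_2$ by listing
the image of a point $u$ of each factor:
$$
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|c|c|c}
 & E_0 & E_1 & E_2 \\ \hline
x_0 & u+t_0 & \zeta_1^{-1}(u-t_1) & \zeta_2 u \\
x_1 & \zeta_0 u & u+t_1 & \zeta_2^{-1}(u-t_2) \\
x_2 & \zeta_0^{-1}(u-t_0) & \zeta_1 u & u+t_2
\end{array}
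$$
On $E_i$ the composition $x_i x_{i+1} x_{i+2}$ is the identity, and
hence so are its cyclic permutations. Therefore $x_0x_1x_2=\id$.

Let $G_m = \langle x_0,x_1,x_2 \rangle$; it also depends on the choices
of $r_i$ and $t_i$. Its elements act on $E_i$ by maps $u \mapsto
\zeta_i^j u + t$ with $m_i t=0$, so $G_m$ is finite. The element $x_i$
has order $m_i$ on $E_i$. On $E_j$, for $j \ne i$, it has order $r_j$,
which divides $m_i$. So $x_i$ has order $m_i$ in $G_m$.

Riemann's existence theorem yields a connected Galois covering $C_m \to
\PP^1$ with group $G_m$, three branch points, and local monodromies
$x_0,x_1,x_2$. Its genus satisfies
$$ 2g(C_m)-2 = |G_m| \Big( 1 - \frac1{m_0} - \frac1{m_1} -
\frac1{m_2} \Big) > 0, $$
since all $m_i \ge 3$ and $m \ne (3,3,3)$. For $n \ge 4$, we let $G_m$
act diagonally on the $n$-fold
\begin{equation} \label{eq:Y}
  Y = E_0^{\,n-3} \times E_1 \times E_2 \times C_m.
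\end{equation}
This action has property (A) by construction.

\begin{ex} \label{ex:36}
  Let $m=(6,3,3)$, so that $E_0=E_1=E_2=E$. The point $\theta =
  (1-\omega)/3 \in E$ has order $3$ and is fixed by $\omega$. Take $t_0
  = \theta + \frac12$ and $t_1=t_2=\theta$. The image of $G_m$ in
  $\Aut(E_0)$ is
  $$ \langle\theta\rangle \times (E[2] \rtimes \langle\omega\rangle)
  \cong \Z/3\Z \times A_4, $$
  and $x_0,x_1$ map to a basis of its abelianisation $(\Z/3\Z)^2$. The
  images of $G_m$ in $\Aut(E_1)$ and $\Aut(E_2)$ are abelian of
  exponent $3$, so these two actions factor through the action on
  $E_0$. Hence $G_m \cong \Z/3\Z \times A_4$, and $C_m$ has genus $4$.
\end{ex}

\section{Proof of properties (B) and (C)}

\begin{prop} \label{prop:exist}
  The action of $G_m$ on \eqref{eq:Y} has properties {\rm (B)} and
  {\rm (C)}.
\end{prop}

\begin{proof}
  We begin with (C). A non-trivial element with a fixed point on $C_m$
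  is conjugate to some $x_i^j$ with $0<j<m_i$. The element $x_i^j$ acts
  on $E_i$ as the translation by $jt_i \ne 0$. So neither it nor its
  conjugates have a fixed point on $Y$.

  For (B), let $\chi_i: G_m \to \C^*$ be the linear part of the action
  on $E_i$. Then $V = \chi_0^{\oplus(n-3)} \oplus \chi_1 \oplus
  \chi_2$ and
  $$ \chi_i(x_i)=1, \qquad \chi_i(x_{i+1})=\zeta_i, \qquad
  \chi_i(x_{i+2})=\zeta_i^{-1}. $$
  We have $\chi_i^2(x_{i+1}) = \zeta_i^2 \ne 1$, and
  $(\chi_i\chi_j)(x_i) = \zeta_j^{\pm1} \ne 1$ for $j \ne i$. This
  shows that $(V \otimes V)^{G_m}=0$.

  Let $N_i = \ker\chi_i$. Since $x_i \in N_i$, the cyclic covering
  $C_m/N_i \to \PP^1$ has only two branch points. So $C_m/N_i$ is
  rational, and
  $$ (\chi_i \otimes H^1(C_m,\OO))^{N_i} \cong H^1(C_m/N_i,\OO) = 0. $$
  This gives the second half of (B).
\end{proof}

\section{Restrictions in dimension at most four}

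In this section, $G$ acts on $T \times C$ with properties (A), (B) and
(C), and we use the notation of Section \ref{sec:general}. The first
result makes no further assumption on the torus or on the action.

\begin{prop} \label{prop:three}
  We have $\dim T \ge 3$.
\end{prop}

\begin{proof}
  Suppose that $\dim V \le 2$. By Lemma \ref{lem:eigen}, an element of
  the finite group $\rho(I_i)$ with determinant $1$ has all eigenvalues
  equal to $1$, and so is trivial. Thus $\rho(I_i)$ embeds in $\C^*$
  and is cyclic. A generator has the eigenvalue $1$, so $W_i = V^{I_i}$
  is non-zero. Since $W_0 \cap W_1 = V^G = 0$, we obtain $V = W_0
  \oplus W_1$.

  Choose $0 \ne v \in W_2$. Then $x_0x_1v=v$, that is,
  $$ x_1 v - v = x_0^{-1} v - v. $$
  With respect to a $G$-invariant Hermitian form, the left side is
  orthogonal to $W_1$ and the right side is orthogonal to $W_0$. So
  both vanish. Now $v$ is fixed by $x_0$ and by $I_2$, which together
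  generate $G$. This contradicts $V^G=0$.
\end{proof}

\begin{prop} \label{prop:four}
  Suppose that $T = E_0 \times E_1 \times E_2$ is a product of three
  elliptic curves and that the action is unmixed. Then the type is
  admissible and $|G| \ge 36$.
\end{prop}

\begin{proof}
  Let $\chi_j$ be the linear part of the action on $E_j$. By (B) we
  have $\chi_j^2 \ne 1$, so $\chi_j$ has order $r_j \in \{3,4,6\}$. By
  Lemma \ref{lem:eigen}, each $I_i$ is the union of the three subgroups
  $I_i \cap \ker\chi_j$. If a group is the union of three proper
  subgroups, then all three have index $2$ (Scorza's theorem
  \cite{Sc}). So for each $i$, either some $\chi_j$ is trivial on
  $I_i$, or all three $\chi_j^2$ are trivial on $I_i$. In both cases
  some $\chi_j^2$ is trivial on $I_i$. If the second case occurred for
  $I_i$, then some $\chi_j^2$ would be trivial on both $I_i$ and
  $I_{i+1}$, and hence on $G$. So the first case occurs for every $i$.

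  No $\chi_j$ is trivial on two of the groups $I_i$. After renumbering
  the elliptic curves, we may thus assume that $\chi_i$ is trivial on
  $I_i$. Then $\chi_i$ factors through $\bar G$, and $\chi_i(x_{i+1}) =
  \chi_i(x_{i+2})^{-1}$ has order $r_i$. Hence $r_i$ divides $m_{i+1}$
  and $m_{i+2}$. The type $(3,3,3)$ would give $g(C)=1$, so the type is
  admissible.

  Next, $x_i$ has a fixed point on $C$ and on both $E_j$ with $j \ne
  i$. By (C), the group $\langle x_i \rangle$ must act faithfully on
  $E_i$, where it acts by translations. Let $M_i$ be the group of all
  translations in the image of $G$ in $\Aut(E_i)$. It contains an
  element of order $m_i$, and $|G| \ge r_i|M_i|$.

  Assume that $|G|<36$. Then $m_i<12$, and so $m_i \in \{3,4,6,8,9\}$.
  If $r_i \in \{3,6\}$, then $M_i$ is a $\Z[\omega]$-module. Such a
  module has at least $16$, $12$ or $27$ elements if it contains an
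  element of order $4$, $6$ or $9$, respectively. This forces
  $m_i=3$. If $r_i=4$, then $M_i$ is a $\Z[\sqrt{-1}]$-module. It has
  at least $9$, $8$ or $32$ elements if it contains an element of order
  $3$, $4$ or $8$, respectively. This forces $m_i=4$.

  Since the type is not $(3,3,3)$, we have $m_i=r_i=4$ for one $i$, and
  then for all $i$ by the divisibility above. Now $r_0|M_0| \ge 32$, so
  $G$ embeds in $\Aut(E_0)$. Its commutator subgroup contains
  $(1-\sqrt{-1})M_0$, which has index at most $2$ in $M_0$ because
  $1-\sqrt{-1}$ is an isogeny of degree $2$. So the abelianisation of
  $G$ has order at most $8$. But the values of $(\chi_0,\chi_1)$ at
  $x_0$ and $x_1$ generate a group $(\Z/4\Z)^2$, a contradiction.
\end{proof}

\section{Free actions of arbitrary finite groups}

This section provides the torus needed for Theorem \ref{thm:all}. Note
that a representation $W$ of a finite group $L$ satisfies $(W \otimes
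W)^L=0$ if and only if $W$ and $\overline W$ have no common irreducible
constituent. In this case also $W^L=0$.

We first define a group $L_q$ for every prime $q$. Let $L_3 =
\langle\omega\rangle$. For $q \ne 3$, let
$$ L_q = P_q \rtimes \langle c \rangle, $$
where $P_q$ is extraspecial of order $q^3$, and $c$ is an automorphism
of order $3$ which centralises $Z(P_q)$ and acts on $P_q/Z(P_q) \cong
\Z[\omega]/q$ as multiplication by $\omega$. For $q=2$ we take the
quaternion group. For $q \ge 5$ we take the Heisenberg group, on which
${\rm SL}(2,\F_q)$ acts; multiplication by $\omega$ has determinant
$1$. For $q \ne 3$ we thus have
\begin{equation} \label{eq:Lq}
  L_q/Z(P_q) \cong E[q] \rtimes \langle\omega\rangle \subset \Aut(E).
\end{equation}

\begin{lemma} \label{lem:fixed}
  For every prime $q$, the group $L_q$ acts linearly on a power $B_q$
  of $E$ in such a way that it fixes a point of order $q$ and the
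  tangent representation $W_q$ satisfies $(W_q \otimes W_q)^{L_q}=0$.
\end{lemma}

\begin{proof}
  For $q=3$, take $B_3=E$ and the point $\theta$ of Example
  \ref{ex:36}.

  Let $q \ne 3$. A faithful irreducible representation $R$ of $P_q$ has
  dimension $q$ and is determined by its central character. It is
  therefore $c$-invariant, and it extends to $L_q$ since $L_q/P_q$ is
  cyclic. Let $\varphi$ be the character of an extension. The images of
  representatives of $P_q/Z(P_q)$ form a basis of $\End(R)$.
  Conjugation by $c$ permutes this basis up to scalars, and it fixes
  only the trivial coset. Taking the trace gives $|\varphi(c)|^2=1$.

  Let $a_j$ be the multiplicity of the eigenvalue $\omega^j$ of $c$ on
  $R$. Then
  $$ (a_0-a_1)^2+(a_1-a_2)^2+(a_2-a_0)^2 = 2|\varphi(c)|^2 = 2. $$
  After twisting by a linear character of $L_q/P_q$, we may assume that
  $a_0=a_2$ and $a_1=a_0+\varepsilon$ with $\varepsilon=\pm1$. Then
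  $\varphi(c)=\varepsilon\omega$, and $a_0>0$ because
  $3a_0+\varepsilon=q \ge 2$.

  Realise $\varphi$ over a cyclotomic field containing $\omega$, and
  restrict scalars to $\Q(\omega)$. This gives a
  $\Q(\omega)[L_q]$-module $U$. The irreducible constituents of $W_q =
  U \otimes_{\Q(\omega)} \C$ are Galois conjugates of $\varphi$ over
  $\Q(\omega)$. They all take the value $\varepsilon\omega$ at $c$,
  whereas their complex conjugates take the value
  $\varepsilon\omega^2$. Hence $(W_q \otimes W_q)^{L_q}=0$.

  Let $\Lambda \subset U$ be an $L_q$-stable $\Z[\omega]$-lattice.
  Since $a_0>0$, the element $c$ fixes a primitive vector of $\Lambda$,
  and hence a non-zero vector of $\Lambda/q\Lambda$. So it fixes a
  non-zero vector $b$ in some composition factor $\Lambda''/\Lambda'$
  of this $\Z[\omega][L_q]$-module, where $q\Lambda \subset \Lambda'
  \subset \Lambda'' \subset \Lambda$. The normal $q$-subgroup $P_q$
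  acts trivially on every simple module of characteristic $q$.
  Therefore $b$ is an $L_q$-fixed point of order $q$ of $B_q =
  W_q/\Lambda'$. As $\Lambda'$ is free over $\Z[\omega]$, this torus is
  a power of $E$.
\end{proof}

In the next proof we induce actions from subgroups, as Auslander and
Kuranishi \cite{AK} do for flat manifolds. Induced representations
usually share constituents with their conjugates. We prevent this by
using three copies of one group, arranged in a cycle.

\begin{prop} \label{prop:free}
  For every finite group $H$ there are a finite group $K$ and a free
  action of $K \times H$ on a power $T$ of $E$, defined over
  $\overline\Q$, whose tangent representation $V$ satisfies $(V \otimes
  V)^K=0$ and for which $H$ acts faithfully on $\End_K(V)$.
\end{prop}

\begin{proof}
  Let $L=\prod L_q$, $B=\prod B_q$ and $W=\bigoplus W_q$, where $q$
  runs over the prime divisors of $3|H|$. By Lemma \ref{lem:fixed} we
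  have $(W \otimes W)^L=0$, and $B$ has an $L$-fixed point of order $q$
  for each of these primes. Let $K_0,K_1,K_2$ be copies of $L$, and put
  $$ K = K_0 \times K_1 \times K_2, \qquad G = K \times H. $$
  The prime divisors of $|G|$ are those of $3|H|$. We consider the four
  pairs
  \begin{equation} \label{eq:pairs}
    (A,A') = (K_0,K_1),\ (K_1,K_2),\ (K_2,K_0),\ (H,K_0).
  \end{equation}
  For every $g=(k,h) \in G$ of prime order $q$, we will construct an
  action of $G$ on a power $T_g$ of $E$ in which $g$ has no fixed
  point.

  \smallskip

  {\em Case 1: $k$ is central in $K$.} Choose a pair \eqref{eq:pairs}
  such that the $A$-component of $g$ is non-trivial, and let $g'$ be
  the projection of $g$ to $\Gamma = A \times A'$. Then $g'$ has order
  $q$, centralises $A'$ and does not lie in $A'$. The subgroup $S =
  \langle g' \rangle \times A'$ therefore acts on $B$, with $A'$ acting
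  as $L$ and $g'$ acting as the translation by an $L$-fixed point $b$
  of order $q$. Put
  $$ T_g = \{ \phi: \Gamma \to B \mid \phi(s\gamma)=s\phi(\gamma)
  \text{ for all } s \in S,\ \gamma \in \Gamma \}. $$
  The group $G$ acts on $T_g$ through $\Gamma$, by
  $(\delta\phi)(\gamma)=\phi(\gamma\delta)$. Since
  $(g\phi)(\id)=\phi(\id)+b$, the element $g$ has no fixed point.
  Evaluation at representatives of $S\backslash\Gamma$ chosen in $A$
  identifies $T_g$ with a power of $B$ on which $A'$ acts diagonally.
  So the tangent representation has the following property:
  \begin{itemize}
  \item[$(*)$] Its restriction to $A'$ is a multiple of $W$, and the
    factors of $G$ other than $A$ and $A'$ act trivially.
  \end{itemize}
  We add one more torus $T_* = B^H$, on which $H$ permutes the factors
  regularly, $K_0$ acts diagonally, and $K_1,K_2$ act trivially. It
  satisfies $(*)$ for the pair $(H,K_0)$.

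  Let $U_1,U_2$ satisfy $(*)$ for pairs $(A_1,A_1')$ and $(A_2,A_2')$.
  We claim that $(U_1 \otimes U_2)^K=0$. If $A_1'=A_2'$, this follows
  from $(W \otimes W)^L=0$. Otherwise, suppose that there is a non-zero
  invariant. Since $W^L=0$, the group $A_1'$ then acts non-trivially on
  $U_2$, so $A_1'=A_2$. In the same way $A_2'=A_1$. But no pair in
  \eqref{eq:pairs} is the reverse of another one, which proves the
  claim.

  Let $V_1$ be the sum of the tangent representations constructed so
  far. We have shown that $(V_1 \otimes V_1)^K=0$. The group $K/[K,K]$
  is elementary abelian of order $3^r$ with $r \ge 3$. We can therefore
  choose a set $\mathcal X$ containing exactly one member of each pair
  $\{\chi,\bar\chi\}$ of non-trivial linear characters of $K$, and
  containing all linear characters of $K$ which occur in $V_1$.

  \smallskip

  {\em Case 2: $k$ is not central in $K$.} Here we take $T_g=E$ and let
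  $H$ act trivially. If $q \ne 3$, then $k$ has a component in $P_q
  \setminus Z(P_q)$ in one of the three factors $L_q$ of $K$, and we
  let $K$ act through this factor by \eqref{eq:Lq}. If $q=3$, then $k
  \notin [K,K]$, because $[K,K]$ has order prime to $3$. Choose a
  non-trivial linear character $\chi$ of $K$ with $\chi(k)=1$ and a
  homomorphism $\psi: K \to \Z/3\Z$ with $\psi(k) \ne 0$, and let $y
  \in K$ act by
  $$ u \mapsto \chi(y)u + \psi(y)\theta. $$
  This is an action since $\omega\theta=\theta$. For every $q$, the
  element $g$ now acts by a non-zero translation, and the tangent
  representation is a non-trivial linear character of $K$. Conjugating
  the action by the map $u \mapsto \bar u$ of $E$ replaces this
  character by its conjugate. So we may assume that it lies in
  $\mathcal X$.

  \smallskip

  Let $T = T_* \times \prod_g T_g$. No element of prime order has a
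  fixed point on $T$, so the action is free. It is composed of
  endomorphisms of powers of $E$ and translations by torsion points, so
  it is defined over $\overline\Q$. As a representation of $K$, the
  space $V$ is the sum of $V_1$ and of characters from $\mathcal X$.
  Hence $(V \otimes V)^K=0$. Finally, the factor $T_*$ contributes the
  $H$-submodule $\End(\C[H]) \otimes \id_W$ to $\End_K(V)$. This module
  is faithful, because no non-trivial element of $H$ acts on $\C[H]$ by
  a scalar.
\end{proof}

\section{Completion of the proofs}

\begin{proof}[Proof of Theorem \ref{thm:main}]
  Let $n \ge 4$ and let $m$ be admissible. By Proposition
  \ref{prop:exist} and Lemma \ref{lem:rigid}, the quotient of
  \eqref{eq:Y} by $G_m$ is an unmixed Beauville $n$-fold with
  $\kappa=1$ and of type $m$. The type is an isomorphism invariant, so
  (i) follows.

  Conversely, by Lemma \ref{lem:rigid}, every Beauville $n$-fold with
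  $\kappa=1$ comes from an action with properties (A), (B) and (C) and
  $\dim T=n-1$. Proposition \ref{prop:three} gives $n \ge 4$. Statement
  (ii) follows from Proposition \ref{prop:four} and Example
  \ref{ex:36}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:all}]
  Given $(C,H)$, take $K$ and $T$ from Proposition \ref{prop:free}, and
  let $K \times H$ act diagonally on $T \times C$, with $K$ acting
  trivially on $C$. Properties (A) and (C) hold by construction.
  Property (B) holds because $(V \otimes V)^K=0$ and
  $$ (V \otimes H^1(C,\OO_C))^K = V^K \otimes H^1(C,\OO_C) = 0. $$
  So the quotient $X$ is a Beauville manifold with $\kappa=1$, and its
  type is the triple of ramification indices of $C \to C/H$. Every
  triple with $1/m_0+1/m_1+1/m_2<1$ arises from a triangle curve, since
  the corresponding Fuchsian triangle group has a torsion-free normal
  subgroup of finite index. This proves (i).

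  Put $F=T/K$, so that $X=(F \times C)/H$. Over the complement of the
  three points with multiple fibres, the Iitaka fibration is the bundle
  with fibre $F$ associated with the $H$-covering $C \to \PP^1$. The
  group $H$ acts faithfully on
  $$ H^1(F,\Omega^1_F) = (V^* \otimes \overline V^*)^K \cong \End_K(V), $$
  and hence on $H^2(F,\C)$. Therefore $C$ is the smooth completion of
  the covering defined by the kernel of the monodromy on $H^2$ of the
  fibres. This recovers $C$ from $X$.

  The curve $C$ and its automorphisms are defined over $\overline\Q$,
  and so is $X$. For $\sigma \in \Gal(\overline\Q/\Q)$ we have
  $X^\sigma=(F^\sigma \times C^\sigma)/H$, and $H$ acts faithfully on
  $H^1(F^\sigma,\Omega^1)$ by base change. The same procedure thus
  recovers $C^\sigma$ from $X^\sigma$. So $X^\sigma \cong X$ implies
  $C^\sigma \cong C$. Gonz\'alez-Diez and Jaikin-Zapirain \cite{GJ}
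  proved that for every $\sigma \ne \id$ there is a triangle curve $C$
  of genus at least $2$ with $C^\sigma \not\cong C$. This proves (ii).
\end{proof}

\begin{rmk}
  Theorem \ref{thm:all}(i) cannot be achieved with unmixed actions in
  any dimension. Consider an unmixed Beauville manifold with $\kappa=1$
  and linear parts $\chi_j$, and suppose that a prime $q \ge 5$ divides
  $m_0$. The group $I_0$ acts faithfully on $T$. Its $q$-elements are
  translations, and they form a normal Sylow subgroup $Q$.

  Suppose that every $\chi_j$ is non-trivial on $I_0$. A point of an
  elliptic curve which is fixed by a non-trivial linear automorphism is
  killed by $6$, so $I_0$ centralises no non-trivial element of $Q$.
  Coprime action gives $Q=[Q,I_0]$, and this group lies in $K$ since
  $I_0/K$ is cyclic. That contradicts $q \mid m_0$.

  Hence some $\chi_j$ is trivial on $I_0$. As in Proposition
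  \ref{prop:four}, its order is $3$, $4$ or $6$ and divides both $m_1$
  and $m_2$. In particular, the types $(2,3,7)$ and $(5,5,5)$ occur for
  Beauville manifolds with $\kappa=1$, but never for unmixed ones.
\end{rmk}

\begin{thebibliography}{BGK}

\bibitem[AK]{AK} L.~Auslander and M.~Kuranishi, {\em On the holonomy
    group of locally Euclidean spaces}, Ann. of Math. (2) {\bf 65}
  (1957), 411--415.

\bibitem[BC]{BC} I.~Bauer and F.~Catanese, {\em On rigid compact
    complex surfaces and manifolds}, Adv. Math. {\bf 333} (2018),
  620--669.

\bibitem[BG]{BG} I.~Bauer and C.~Gleissner, {\em Fermat's cubic,
    Klein's quartic and rigid complex manifolds of Kodaira dimension
    one}, Doc. Math. {\bf 25} (2020), 1241--1262.

\bibitem[BGK]{BGK} I.~Bauer, C.~Gleissner and J.~Kotonski, {\em On
    rigid manifolds of Kodaira dimension 1}, in: Perspectives on Four
  Decades of Algebraic Geometry, Birkh\"auser, 2025.

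\bibitem[Cat]{Cat} F.~Catanese, {\em Fibred surfaces, varieties
    isogenous to a product and related moduli spaces}, Amer. J. Math.
  {\bf 122} (2000), 1--44.

\bibitem[DG]{DG} A.~Demleitner and C.~Gleissner, {\em The
    classification of rigid hyperelliptic fourfolds}, Ann. Mat. Pura
  Appl. (4) {\bf 202} (2023), 1425--1450.

\bibitem[FGR]{FGR} F.~Fallucca, C.~Gleissner and N.~Ruhland, {\em On
    rigid varieties isogenous to a product of curves},
  arXiv:2504.11032.

\bibitem[GJ]{GJ} G.~Gonz\'alez-Diez and A.~Jaikin-Zapirain, {\em The
    absolute Galois group acts faithfully on regular dessins and on
    Beauville surfaces}, Proc. Lond. Math. Soc. (3) {\bf 111} (2015),
  775--796.

\bibitem[Sc]{Sc} G.~Scorza, {\em I gruppi che possono pensarsi come
    somme di tre loro sottogruppi}, Boll. Un. Mat. Ital. {\bf 5}
  (1926), 216--218.

\end{thebibliography}

\end{document}
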